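\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The Ellis conjecture for free and parafree groups]{A short proof of the Ellis conjecture for the free multiplicative Lie algebra $L(P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $P$, let $\Gamma_n(P)$ be the subgroup of the free multiplicative Lie algebra $L(P)$ generated by the brackets of weight $n$, and let $\gamma_n(P)$ be the $n$-th lower central subgroup of $P$. We give a short proof that $\Gamma_n(P)\simeq\gamma_n(P)$ for all $n\geq 1$ whenever $P$ is finitely generated, $H_1(P,\Z)$ is torsion-free and $H_2(P,\Z)=0$. This yields Kochloukova's theorem on free and parafree groups, and with it Ellis's conjecture. Neither residual nilpotence nor the vanishing of $H_3(P,\Z)$ is needed.
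\end{abstract}

\maketitle

\section{Introduction}

A multiplicative Lie algebra, in the sense of Ellis \cite{Ellis}, is a group with a bracket $\{\ ,\ \}$ that obeys five familiar laws of the group commutator, listed in section \ref{MLA}. Ellis introduced this structure to ask whether the five laws, applied in weight $n$, account for every universal relation among commutators of weight $n$. The corresponding question without weights had been answered by Miller \cite{Miller}.

Every group $P$ lies in a free multiplicative Lie algebra $L(P)$. The left-normed brackets $\{y_1,\ldots,y_n\}$ with $y_i\in P$ generate a subgroup $\Gamma_n(P)$ of $L(P)$. Reading brackets as commutators gives a map $\theta:L(P)\to P$, and by restriction an epimorphism
$$\theta_n:\Gamma_n(P)\to\gamma_n(P)$$
onto the $n$-th term of the lower central series.

\medskip
{\bf The Ellis Conjecture} {\it If $P$ is free, then every $\theta_n$ is injective.}

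\medskip
Ellis proved that $\theta_2$ is injective when $H_2(P,\Z)=0$, and that $\theta_3$ is injective when in addition $H_1(P,\Z)$ is torsion-free. Donadze and Ladra \cite{D-L} treated $n=4$ for free groups. The whole conjecture was recently proved by Kochloukova \cite{Koch}. Her argument passes through the exterior products $P\wedge\gamma_n(P)$ and their pro-$p$ analogues. It compares discrete and continuous homology by spectral sequences, and it uses the computation of the third homology of free nilpotent groups by Igusa and Orr \cite{I-O}.

We give an elementary proof. It shows that for finitely generated groups Ellis's hypotheses for weight $3$ suffice in every weight.

\medskip
{\bf Theorem A} {\it Suppose that the group $P$ is finitely generated, that $H_1(P,\Z)$ is torsion-free and that $H_2(P,\Z)=0$. Then all the maps $\theta_n:\Gamma_n(P)\to\gamma_n(P)$, $n\geq1$, are isomorphisms.}

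\medskip
The idea is to abelianise the subgroup $M$ of $L(P)$ generated by all brackets. Nothing is lost by this, because $\theta$ is injective on $M'$. The quotient $M/M'$ is a module over the Laurent polynomial ring $\Z[P/P']$, and bracketing with an element $x$ becomes a linear operator $D_x$ on it. These operators satisfy
$$(x-1)D_y=(y-1)D_x .$$
Filter the image of $\Gamma_n(P)$ by the powers of the augmentation ideal. The top quotient is controlled by the Magnus--Witt theorem. In all the other quotients the displayed identity lets us sort the entries of a bracket, as for commutators in a metabelian group. Krull's intersection theorem then finishes the proof. Homology enters only through two classical theorems, of Miller and of Stallings.

Several steps have antecedents. In weight $4$, Donadze and Ladra \cite{D-L} factor out a subgroup lying over $[\gamma_3(P),\gamma_2(P)]$, after placing it inside $\Gamma_3(P)$, and they use a form of the displayed identity in $(P'/P'')\otimes(P/P')$. The observation on the centraliser of $M$ in Lemma \ref{L1} also appears in \cite[Section 2]{KLSS}. The plan of trapping $\Ker\theta_n$ in the intersection of a descending series comes from \cite[Remark 2]{Ellis}, as used in \cite{Koch}. We do not assume that remark or any result of \cite{Koch}.

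Following Baumslag \cite{Baumslag}, we call a residually nilpotent group $P$ parafree if there are a free group $F$ and compatible isomorphisms $F/\gamma_n(F)\simeq P/\gamma_n(P)$ for all $n$. The next statement is the main theorem of \cite{Koch}, with its hypothesis $H_3(P,\Z)=0$ removed.

\medskip
{\bf Theorem B} {\it Suppose that $P$ is a free group of any rank, or a finitely generated parafree group with $H_2(P,\Z)=0$. Then all the maps $\theta_n$, $n\geq 1$, are isomorphisms.}

\medskip
Theorem A also covers groups that are not residually nilpotent, such as the non-abelian knot groups.

\medskip
{\bf Corollary C} {\it Suppose that $P$ has a finite presentation with $g$ generators and $s$ relators, and that $P/P'\simeq\Z^{g-s}$. Then all the maps $\theta_n$ are isomorphisms. This applies to the group of any tame knot in $S^3$.}

\section{Preliminaries}

\subsection{Multiplicative Lie algebras}\label{MLA}
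Our conventions are ${}^xy=xyx^{-1}$, $[x,y]=xyx^{-1}y^{-1}$ and $G'=[G,G]$. Iterated commutators and brackets are left-normed. The axioms for a multiplicative Lie algebra, with underlying group $L$ and bracket $L\times L\to L$, are

\medskip
(i) $\{x,x\}=1$,

(ii) $\{x,yz\}=\{x,y\}\,{}^y\{x,z\}$,

(iii) $\{xy,z\}={}^x\{y,z\}\,\{x,z\}$,

(iv) $\{\{y,x\},{}^xz\}\,\{\{x,z\},{}^zy\}\,\{\{z,y\},{}^yx\}=1$,

(v) ${}^z\{x,y\}=\{{}^zx,{}^zy\}$.

\medskip
\noindent We use three standard formal consequences, see \cite{Ellis} or \cite[Section 1]{D-L}:

\medskip
(vi) $\{y,x\}=\{x,y\}^{-1}$,

(vii) ${}^{\{x,y\}}\{u,v\}={}^{[x,y]}\{u,v\}$,

(viii) $\{[x,y],z\}=[\{x,y\},z]$.

\medskip
The commutator of any group satisfies (i)--(v). The free object $L(P)\supseteq P$ is characterised by its universal property: restriction to $P$ is a bijection from the morphisms $L(P)\to L$ of multiplicative Lie algebras to the group homomorphisms $P\to L$. The morphism $\theta$ corresponds to the identity of $P$, where the target carries the commutator bracket. Since $\Gamma_1(P)=P$, the map $\theta_1$ is the identity.

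\subsection{The exterior square}\label{ext}
The group $P\wedge P$ has generators $x\wedge y$, for $x,y\in P$, and relations
$$x\wedge x=1,\quad x\wedge yz=(x\wedge y)({}^yx\wedge{}^yz),\quad xy\wedge z=({}^xy\wedge{}^xz)(x\wedge z).$$
Miller's theorem \cite{Miller}, in the form given in \cite{B-L}, says that the homomorphism $P\wedge P\to P'$, $x\wedge y\mapsto[x,y]$, has kernel $H_2(P,\Z)$. By (i)--(iii) and (v), this homomorphism is the composite of an epimorphism $P\wedge P\to\Gamma_2(P)$, $x\wedge y\mapsto\{x,y\}$, with $\theta_2$. Hence $\theta_2$ is an isomorphism if $H_2(P,\Z)=0$. This is Ellis's result in weight $2$.

\subsection{Lower central quotients}\label{lcs}
Let $P$ be as in Theorem A. Choose elements $x_1,\ldots,x_r\in P$ whose images $\xi_1,\ldots,\xi_r$ form a basis of $P/P'$. Put
$$\Lambda=\Z[P/P'],\qquad t_i=\xi_i-1\in\Lambda,\qquad I=(t_1,\ldots,t_r),\qquad B=P'/P''.$$
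Thus $\Lambda$ is a Laurent polynomial ring and $I$ is its augmentation ideal. Conjugation makes $B$ a $\Lambda$-module, with $I^dB=\gamma_{d+2}(P)P''/P''$. This module is finitely generated, by the commutators of a finite generating set of $P$. Let $c_{jk}\in B$ be the class of $[x_j,x_k]$. Call a tuple of indices $(i_1,\ldots,i_d;j,k)$ \emph{basic} if
$$j<k\quad\text{and}\quad j\leq i_1\leq\cdots\leq i_d .$$

\begin{prop}\label{classical}
a) The Lie ring $\gr P=\bigoplus_{n\geq1}\gamma_n(P)/\gamma_{n+1}(P)$ is free on $\xi_1,\ldots,\xi_r$.

b) For each $d\geq1$, the elements $t_{i_1}\cdots t_{i_d}c_{jk}$ indexed by the basic tuples are $\Z$-linearly independent in $I^dB/I^{d+1}B$.
\end{prop}

\begin{proof}
By Stallings' theorem \cite{Stallings}, a group homomorphism that is bijective on $H_1(-,\Z)$ and surjective on $H_2(-,\Z)$ induces an isomorphism modulo $\gamma_n$ for every $n$. This applies to the map to $P$ from the free group on $x_1,\ldots,x_r$. Both assertions depend only on the quotients $P/\gamma_n(P)$, so we may assume that $P$ is this free group. Then a) is the Magnus--Witt theorem \cite{Magnus, Witt}.

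Part b) goes back to Chen \cite{Chen}. We recall the usual proof, by the Magnus representation \cite{Magnus2}. Let $\varepsilon_1,\ldots,\varepsilon_r$ be the standard basis of $\Lambda^r$. The homomorphism $P\to\Lambda^r\rtimes P/P'$, $x_i\mapsto(\varepsilon_i,\xi_i)$, induces a $\Lambda$-linear map $B\to I\Lambda^r$ with $c_{jk}\mapsto t_j\varepsilon_k-t_k\varepsilon_j$. So
$$t_{i_1}\cdots t_{i_d}c_{jk}\mapsto t_jt_{i_1}\cdots t_{i_d}\,\varepsilon_k-t_kt_{i_1}\cdots t_{i_d}\,\varepsilon_j .$$
The group $I^{d+1}\Lambda^r/I^{d+2}\Lambda^r$ has a $\Z$-basis formed by the products of a monomial of degree $d+1$ in the $t_i$ with some $\varepsilon_l$. Distinct basic tuples give distinct first terms. The index of $\varepsilon$ exceeds the least index of the monomial in every first term, and in no second term. Hence the images are independent.
\end{proof}

\subsection{Krull's intersection theorem}\label{krull}
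We use the following form, see \cite[Theorem 10.17]{A-M}. Let $I$ be an ideal of a commutative Noetherian ring and $V$ a finitely generated module. If $v\in\bigcap_{m\geq1}I^mV$, then $v=av$ for some $a\in I$.

\section{Proof of Theorem A}

We keep the notation of section \ref{lcs} and write $L=L(P)$ and $\Gamma_n=\Gamma_n(P)$. Let $M$ be the subgroup of $L$ generated by all $\{x,y\}$ with $x,y\in L$. It is normal by (v). Put
$$N=M/M',$$
written additively, and let $\overline u\in N$ denote the class of $u\in M$. For $n\geq2$ let $N_n$ be the image of $\Gamma_n$ in $N$. Since $\theta(M)=P'$, the map $\theta$ induces a homomorphism
$$\overline\theta:N\to B,\qquad\text{with }\ \overline\theta(N_n)=I^{n-2}B .$$

\begin{lemma}\label{L1}
The map $\theta$ is injective on $M'$, and $\overline\theta$ maps $N_2$ isomorphically onto $B$.
\end{lemma}

\begin{proof}
The centraliser $C$ of $M$ in $L$ is normal. Give the group $L/C$ the commutator bracket. By (vii), the projection $\pi:L\to L/C$ is a morphism of multiplicative Lie algebras. So is $\pi|_P\circ\theta$. The two agree on $P$, hence they are equal, and therefore $\Ker\theta\subseteq C$.

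Since $\theta(M)=P'=\theta(\Gamma_2)$, the group $M$ is the product of $\Gamma_2$ and the central subgroup $M\cap\Ker\theta$. Hence $M'=\Gamma_2'$ and $N_2=\Gamma_2/\Gamma_2'$. Both assertions follow, because $\theta_2:\Gamma_2\to P'$ is an isomorphism by section \ref{ext}.
\end{proof}

The group $L$ acts on $N$ by conjugation. The subgroup $M$ acts trivially, so by (vii) the subgroup $L'$ does too. In particular $N$ is a $\Lambda$-module and $\overline\theta$ is $\Lambda$-linear. Each $N_n$ is a submodule by (v). For $x\in L$, the map $u\mapsto\overline{\{x,u\}}$ is a homomorphism $M\to N$ by (ii). It therefore defines an additive map
$$D_x:N\to N,\qquad D_x\overline u=\overline{\{x,u\}} .$$

\begin{lemma}\label{L2}
For all $x,y,z\in L$:

a) $D_{xy}=D_x+xD_y$, and $D_x$ depends only on the coset $xL'$;

b) $yD_x=D_xy$, so $D_x$ is $\Lambda$-linear;

c) $(x-1)D_y=(y-1)D_x$;

d) $D_x\overline{\{y,z\}}+D_y\overline{\{z,x\}}+D_z\overline{\{x,y\}}=0$.
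\end{lemma}

\begin{proof}
The formula in a) is (iii). For $u\in M$ we have $\{[y,z],u\}=[\{y,z\},u]\in M'$ by (viii). Hence $D_{[y,z]}=0$ and $D_{x[y,z]}=D_x$, which proves a). In particular conjugate elements define the same operator. So (v) gives b), and (iv) together with (vi) gives d). Expanding both sides of $D_{xy}=D_{yx}$ by a) gives c).
\end{proof}

Write $D_i=D_{x_i}$ and $e_{jk}=\overline{\{x_j,x_k\}}$. Then
\begin{equation}\label{rules}
t_iD_j=t_jD_i,\qquad \overline\theta(D_iv)=t_i\overline\theta(v)\ \text{ for } v\in N,\qquad \overline\theta(e_{jk})=c_{jk}.
\end{equation}
The abelian group $N_n$ is generated by the elements
\begin{equation}\label{gens}
\overline{\{y_1,\ldots,y_n\}}=(-1)^nD_{y_n}\cdots D_{y_3}\overline{\{y_1,y_2\}},\qquad y_1,\ldots,y_n\in P.
\end{equation}
By Lemma \ref{L2} a), every $D_y$ with $y\in P$ is a $\Lambda$-linear combination of $D_1,\ldots,D_r$. Hence
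\begin{equation}\label{step}
N_{n+1}=D_1N_n+\cdots+D_rN_n .
\end{equation}
As $N_2\simeq B$, it follows that every $N_n$ is a finitely generated $\Lambda$-module.

By (ii), (iii) and Lemma \ref{L2} a), b), the class of (\ref{gens}) modulo $IN_n$ is a homomorphism $P\to N_n/IN_n$ in each variable separately. Such a homomorphism is determined by its values at $x_1,\ldots,x_r$. So
\begin{equation}\label{span}
N_n/IN_n\ \text{ is spanned over $\Z$ by the classes of the }\ D_{i_1}\cdots D_{i_{n-2}}e_{jk}.
\end{equation}

\begin{lemma}\label{L3}
If $n\geq2$ and $u\in\Ker\theta_n$, then $\overline u\in IN_n$.
\end{lemma}

\begin{proof}
Define a biadditive product on $\mathfrak g=\Z\xi_1\oplus\cdots\oplus\Z\xi_r\oplus N$ by
$$\langle\xi_j,\xi_k\rangle=e_{jk},\qquad\langle\xi_i,v\rangle=-\langle v,\xi_i\rangle=D_iv,\qquad\langle\overline w,v\rangle=D_wv$$
for $v\in N$ and $w\in M$. The last expression is well defined and additive in $\overline w$ by Lemma \ref{L2} a), since $M$ acts trivially on $N$.

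Represent $\xi_i$ by $x_i$ and $\overline w$ by $w$. Then the product of two members of $\{\xi_1,\ldots,\xi_r\}\cup N$ is the class of the bracket of their representatives. By (i), (vi) and Lemma \ref{L2} d), the identities $\langle a,a\rangle=0$, $\langle a,b\rangle=-\langle b,a\rangle$ and the Jacobi identity hold on this spanning set. So they hold everywhere, and $\mathfrak g$ is a Lie ring.

By Proposition \ref{classical} a) there is a Lie homomorphism $\varphi:\gr P\to\mathfrak g$ with $\varphi(\xi_i)=\xi_i$. It sends the class of $[x_{i_1},\ldots,x_{i_n}]$ to $\overline{\{x_{i_1},\ldots,x_{i_n}\}}$, so it maps $\gamma_n(P)/\gamma_{n+1}(P)$ into $N_n$. We claim that
$$\overline u\equiv\varphi\big(\theta(u)\gamma_{n+1}(P)\big)\pmod{IN_n}\qquad\text{for all }u\in\Gamma_n .$$
We have just seen this for $u=\{x_{i_1},\ldots,x_{i_n}\}$. It follows for $u=\{y_1,\ldots,y_n\}$ with $y_i\in P$, because modulo $IN_n$ both sides are homomorphisms in each $y_i$. These elements generate $\Gamma_n$ and both sides are homomorphisms in $u$, so the claim holds. If $\theta(u)=1$, the right side is zero.
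\end{proof}

It remains to study
$$K_n=IN_n\cap\Ker\overline\theta .$$

\begin{lemma}\label{L4}
For all $n\geq2$ and $m\geq1$ we have $K_n\subseteq I^mN_n$.
\end{lemma}

\begin{proof}
Let $m\geq1$ and $v\in K_n\cap I^mN_n$. It suffices to show that $v\in I^{m+1}N_n$. Put $d=m+n-2$. By (\ref{span}), the group $I^mN_n/I^{m+1}N_n$ is spanned by the classes of the elements
$$w(i_1,\ldots,i_d;j,k)=t_{i_1}\cdots t_{i_m}D_{i_{m+1}}\cdots D_{i_d}\,e_{jk}.$$
They satisfy three relations.

1) The element $w$ changes sign when $j$ and $k$ are interchanged, and it vanishes when $j=k$. This follows from (vi) and (i).

2) The element $w$ is symmetric in $i_1,\ldots,i_d$. Indeed the factor $t_{i_1}$ is present because $m\geq1$. It commutes with all the other factors, and $t_{i_1}D_{i_s}=t_{i_s}D_{i_1}$ by (\ref{rules}). So $i_1$ may be interchanged with any $i_s$, and these transpositions generate the symmetric group.

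3) With $i_2,\ldots,i_d$ fixed,
$$w(i,\ldots;j,k)+w(j,\ldots;k,i)+w(k,\ldots;i,j)=0 .$$
To see this, note that $t_ie_{jk}+t_je_{ki}+t_ke_{ij}\in N_2$ has the same image under $\overline\theta$ as $D_ie_{jk}+D_je_{ki}+D_ke_{ij}$. The second sum is zero by Lemma \ref{L2} d), so the first is zero by Lemma \ref{L1}. Now apply the remaining factors of $w$.

If the least index of a tuple is neither $j$ nor $k$, move it to the first place by 2) and apply 3). This gives two terms in which the least index occupies one of the last two places. By 1) and 2), any such term is zero or is, up to sign, indexed by a basic tuple. Hence
$$v\equiv\sum_{\tau\ \mathrm{basic}}a_\tau\,w(\tau)\pmod{I^{m+1}N_n}$$
for some integers $a_\tau$. Apply $\overline\theta$. It kills $v$, maps $I^{m+1}N_n$ into $I^{d+1}B$, and sends $w(i_1,\ldots,i_d;j,k)$ to $t_{i_1}\cdots t_{i_d}c_{jk}$. By Proposition \ref{classical} b), all the $a_\tau$ vanish.
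\end{proof}

\begin{lemma}\label{L5}
For all $n\geq2$ we have $K_n=0$.
\end{lemma}

\begin{proof}
Lemma \ref{L1} gives $K_2=0$. Assume that $K_n=0$ and let $v\in K_{n+1}$. By (\ref{step}) we can write $v=\sum_iD_iv_i$ with $v_i\in N_n$. The element $\sum_it_iv_i$ lies in $IN_n$, and by (\ref{rules}) its image under $\overline\theta$ is $\overline\theta(v)=0$. So it lies in $K_n=0$. Hence for every $j$
$$t_jv=\sum_it_jD_iv_i=\sum_it_iD_jv_i=D_j\Big(\sum_it_iv_i\Big)=0,$$
that is, $Iv=0$. On the other hand $v\in\bigcap_mI^mN_{n+1}$ by Lemma \ref{L4}, and $N_{n+1}$ is finitely generated over the Noetherian ring $\Lambda$. By section \ref{krull}, $v=av$ for some $a\in I$. Thus $v=0$.
\end{proof}

\begin{theorem}[= Theorem A]
If $P$ is finitely generated, $H_1(P,\Z)$ is torsion-free and $H_2(P,\Z)=0$, then all the maps $\theta_n$, $n\geq1$, are isomorphisms.
\end{theorem}

\begin{proof}
Only injectivity for $n\geq2$ is in question. Let $u\in\Ker\theta_n$. By Lemma \ref{L3} we have $\overline u\in K_n$, so $\overline u=0$ by Lemma \ref{L5}. Thus $u\in M'\cap\Ker\theta$, and $u=1$ by Lemma \ref{L1}.
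\end{proof}

\section{Proof of Theorem B}

\begin{theorem}[= Theorem B]
If $P$ is free, or is finitely generated and parafree with $H_2(P,\Z)=0$, then all the maps $\theta_n$, $n\geq1$, are isomorphisms.
\end{theorem}

\begin{proof}
Free and parafree groups have free abelian abelianisation, and free groups have trivial second homology. So Theorem A covers the finitely generated case.

Let $P$ be free of arbitrary rank and let $u\in\Ker\theta_n$. Write $u$ as a product of brackets $\{y_1,\ldots,y_n\}^{\pm1}$. The finitely many entries lie in a finitely generated free subgroup $F\leq P$. The same product defines an element $u_0\in\Gamma_n(F)$, which the natural morphism $L(F)\to L(P)$ sends to $u$. The image of $u_0$ in $\gamma_n(F)\leq P$ is $\theta(u)=1$. By Theorem A for $F$ we have $u_0=1$, hence $u=1$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $X$ be the $2$-complex of the presentation. Its cellular boundary map $\Z^s\to\Z^g$ has cokernel $P/P'\simeq\Z^{g-s}$, so it has rank $s$ and is injective. Thus $H_2(X,\Z)=0$. Since $H_2(P,\Z)$ is a quotient of $H_2(X,\Z)$, Theorem A applies. For a knot group we have $P/P'\simeq\Z$, and a Wirtinger presentation with one redundant relator omitted has $g-s=1$.
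\end{proof}

\end{document}
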